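# Expert Incentives at Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal hires an expert to advise on $n$ independent tasks and can contract only on one noisy signal per task. The expert is risk neutral, has limited liability, and learns flexibly at an entropy cost. I show that neither the rank nor the precision of the signal limits the principal's long-run profit per task. If distinct states generate distinct signal distributions, a one-shot contract approaches the first best, even when the signal is binary. I then classify the total agency cost over all mechanisms. It is $0$, $\log n+O(1)$, of order $\sqrt{n\log n}$, or of order $n$, and two partitions of the state space determine which. This gives a complete comparison of finite experiments at scale.

## 1 Introduction

Advice is hard to buy when nobody can later check whether it was right. A lender who hires a credit analyst sees which loans default, but never sees the risk of each loan. How much does such coarse evidence cost her, and which evidence should she prefer?

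Xia (2025) studies these questions for a single task and finds two obstacles. The first is rank. An experiment can be implemented only if the differences between its marginal costs lie in the column space of the contractible experiment. A signal with fewer realizations than states therefore leaves some information unavailable at any price. The second is noise, which creates rents under limited liability. Xia characterizes the resulting cost comparison for two states and two realizations, and leaves the principal's profit maximization problem open.

This paper solves that problem asymptotically for an expert who handles many tasks. I allow any finite state space, contractible experiment and decision problem. The principal still sees only one signal per task, and the expert may learn about all tasks jointly.

Theorem 1 removes both obstacles. Profit per task converges to the first best, subject only to the restriction that states with *identical* signal distributions are treated alike. The proof uses contracts of the one-shot form that Xia considers. Besides advising, the expert reports a census: how many tasks of each state there are in certain groups. A census is cheap to learn. It allows the principal to pay on nonlinear functions of the signal probabilities, which lie outside the column space.

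Theorem 2 determines the total agency cost when the principal may use any mechanism, including ones with follow-up questions. Exactly four rates occur: $0$, $\log n$, $\sqrt{n\log n}$ and $n$. What separates the two middle rates is whether the expert must distinguish states whose signal distributions are related by mixing. Suppose no row of the contractible experiment is a mixture of other rows and the first best is unique. Then, however noisy the signal, the principal's *total* profit is within $o(1)$ of her profit with contractible states.

Proposition 2 turns the classification into a comparison of arbitrary finite experiments. Proposition 3 shows that, with follow-up questions, convergence to the first best extends beyond entropy costs.

Section 2 presents the model. Section 3 studies what can be implemented, Section 4 studies agency costs, and Section 5 concludes. Proofs are in the appendices.

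### 1.1 Related Literature

Contracts for flexible learning with contractible states are studied by Lindbeck and Weibull (2020), Clark and Reggiani (2021), Whitmeyer and Zhang (2022), and Sharma, Tsakas and Voorneveld (2024). Bloedel and Segal (2023) allow many agents. The closest paper is Xia (2025), whose model I apply to a product state space.

Linking tasks is a familiar way to relax incentive constraints (Radner 1981; Laux 2001; Jackson and Sonnenschein 2007). Hartline, Shan, Li and Wu (2022) truncate a sum of scores to induce binary effort on many tasks with observed states. My payments are also truncated sums. Reviewing performance cannot by itself overcome deficient rank, as the example below shows.

Frick, Iijima and Ishii (2023) rank monitoring technologies by rates of convergence to the first best. Their 2024 paper obtains a $\sqrt{\log n/n}$ revenue gap in screening, from a tradeoff between rent and exclusion. The same tradeoff produces my $\sqrt{n\log n}$ rate. Here the relevant private information is acquired by the agent, as in Crémer and Khalil (1992).

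Azrieli, Chambers, Healy and Lambert (2025) show that repeated observations of one state make nonlinear functions of its signal probabilities elicitable. I never have a second observation of any state. The census instead builds on the fact that an optimized score is nonlinear in beliefs (Frongillo and Kash 2021; Chambers and Lambert 2021). It uses the QLIKE score (Patton 2011).

The condition that no row is a mixture of the others is the convex independence of Crémer and McLean (1988). Random checks also play a central role in Rahman (2012).

### 1.2 An Example

Demand in each of $n$ markets is low, medium or high, with probabilities $(\frac14,\frac12,\frac14)$. A pilot launch succeeds with probability $\frac14$, $\frac12$ or $\frac34$, respectively. Only its outcome is contractible. A firm earns $1$ in each market that it correctly classifies as medium or extreme.

The first-best advice is correct with probability $e/(1+e)$ in every state. It violates the column space condition. By symmetry it is also independent of the pilot outcomes. An expert who tosses coins therefore generates exactly the same joint distribution of advice and outcomes, for every $n$.

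Now let $g(y_i)=2$ after a success and $g(y_i)=-2$ after a failure. The mean $f_i$ of $g(y_i)$ is $-1$, $0$ or $1$ in the three states. Ask the expert for the set $M$ of extreme markets and for one integer $k$, and score him by
$$4|M|-\Big(\sum_{i\in M}g(y_i)-k\Big)^2 .$$
Given the states, the expected score is
$$\sum_{i\in M}f_i^2-\Big(\sum_{i\in M}f_i-k\Big)^2 .$$
If he reports $k=\sum_{i\in M}f_i$, this equals the number of extreme markets in $M$. Twice the score minus $|M|$ is then the firm's payoff, up to a term that he cannot affect. Learning $k$ costs at most $\log(2n+1)$.

One additional number thus aligns incentives. It remains to do this for every experiment, and without negative payments.

## 2 Model

### 2.1 Preliminaries

Logarithms are natural, $D$ is relative entropy, $I$ is mutual information, and $x_\pm=\max\{\pm x,0\}$.

**States and signals.** There are $N$ states $w\in\Omega$ and a full-support prior $\mu$. The contractible experiment $\mathcal E$ is a row stochastic matrix with rows $e_w\in\Delta Y$, where $Y$ is finite. Task $i$ has a state $\omega_i\sim\mu$ and a signal $y_i\sim e_{\omega_i}$, independently across tasks. Write $\omega=(\omega_1,\dots,\omega_n)$ and $y=(y_1,\dots,y_n)$.

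**Decisions.** The principal chooses $a\in A^n$, where $A$ is finite, and earns $\sum_i v_{a_i}(\omega_i)$.

### 2.2 Contracting for Information Acquisition

A *mechanism* is a finite exchange of messages between the principal (she) and the agent (he). She commits to her possibly random replies. The transcript $\tau$ determines the decisions $a$. The signals are then realized, and she pays $T(\tau,y)\ge0$. A *contract* is a mechanism with a single message, sent by the agent.

Before each message the agent may acquire any experiment about $\omega$, conditionally independent of $y$. He pays the expected reduction in entropy. Learning more than his next message requires does not help him, so his problem can be written as follows.

Let $\mathcal Q$ be the set of transcript distributions that he can generate by some behavior rule. It is the convex hull of the finitely many distributions generated by pure plans. A *strategy* assigns some $Q_\omega\in\mathcal Q$ to each $\omega$. By the chain rule, its cost is $I(\omega;\tau)$. A *best response* maximizes $\mathbb E T-I(\omega;\tau)$, and one exists by compactness. His outside option is zero, so he always participates.

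Let $\Pi_n(\mathcal E)$ be the supremum of $\mathbb E[\sum_iv_{a_i}(\omega_i)-T]$ over mechanisms and best responses. The guarantees of the mechanisms I construct hold for *every* best response.

### 2.3 The First Best

A *rule* $P=(P_w)_{w\in\Omega}$, with $P_w\in\Delta A$, describes the advice on one task. It is *uninformative* if $P_w$ does not depend on $w$. Its surplus is
$$U(P)=\sum_{w,b}\mu(w)P_w(b)v_b(w)-I(P),$$
where $I(P)$ is the mutual information between state and action. Let $V=\max U$, and let $F$ be the compact convex set of maximizers, the *first-best rules*. The *agency cost* is
$$L_n(\mathcal E)=nV-\Pi_n(\mathcal E).$$

I use the standard optimality conditions (Matějka and McKay 2015; Caplin, Dean and Leahy 2019). Let $P^*\in F$ have action frequencies $p^*$ with support $A^*$. Put $\lambda=\log\sum_bp^*(b)e^{v_b}$ and $\nabla_b=v_b-\lambda$. Then
$$P^*_w(b)=p^*(b)e^{\nabla_b(w)},\qquad \mu\cdot\lambda=V,\qquad \sum_w\mu(w)e^{\nabla_b(w)}\le1\ \text{ for all }b\in A, \tag{1}$$
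with equality in the last condition for $b\in A^*$. For these actions, $\nabla_b$ is Xia's marginal cost vector.

For $p\in\Delta A$, let
$$\Lambda(p)=V-\sum_bp(b)\,\mu\cdot v_b\ge0 .$$
This is the surplus lost by acting blindly with frequencies $p$. Let $\Lambda$ be its minimum over the frequencies of first-best rules. If no first-best rule is uninformative, then $\Lambda>0$.

## 3 Implementability

The *row partition* places $w$ and $z$ in one cell when $e_w=e_z$. A rule *respects* a partition if $P_w$ is constant on each cell. Let $V_{\mathcal E}$ be the largest surplus of a rule that respects the row partition, and let $d+1$ be the number of distinct rows.

**Theorem 1 (Value of a Contractible Experiment).** *For every $n$, $\Pi_n(\mathcal E)\le nV_{\mathcal E}$. If $d=0$, equality holds. If $d\ge1$, there are contracts under which every best response gives the principal at least*
$$nV_{\mathcal E}-O\big(n^{1-1/(2d)}\log n\big).$$
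*In particular, if the rows are distinct, contracts approach the first-best profit per task.*

The construction generalizes the example. Take a function $g\geq0$ of the signal, its mean $f=\mathcal Eg$, and a group of tasks. The product of the terms $1+\theta g(y_i)$ over the group is an observable variable $X$. Its mean $x$ is the product of the terms $1+\theta f(\omega_i)$.

An agent who knows the group's census knows $x$. If he forecasts $\hat x$ and receives $1-\log\hat x-X/\hat x$, his best expected score is
$$-\log x=-\sum_i\log\big(1+\theta f(\omega_i)\big).$$
As $\theta$ varies, the functions $\log(1+\theta f)$ and the constants span every function of the row. The principal can therefore reproduce $\sum_i\nabla_{a_i}(\omega_i)$, up to a term that does not depend on the advice. She respects limited liability by paying a call option on the total score.

The theorem also applies to Xia's problem of procuring a given experiment.

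**Corollary 1 (Implementation without Full Rank).** *Suppose the rows of $\mathcal E$ are distinct. Let $P$ be a rule whose posteriors are fully supported and linearly independent. There are contracts under which the agent's average rule across tasks converges to $P$, and the expected payment per task converges to $I(P)$.*

This is consistent with the column space condition, which concerns exact implementation. The agent here learns slightly more than the principal needs, at a vanishing cost per task.

## 4 Agency Costs

### 4.1 Characterization of Agency Costs

Call a row stochastic $N\times N$ matrix $K$ a *disguise* if $K\mathcal E=\mathcal E$. Its row $w$ expresses $e_w$ as a mixture of rows of $\mathcal E$.

**Definition (Mixture Partition).** The mixture partition is the finest partition in which $w$ and $z$ share a cell whenever $K(w,z)>0$ for some disguise $K$.

It is weakly coarser than the row partition.

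**Theorem 2 (Four Rates).** *The agency cost is given by the first of the following cases that applies.*

1. *If some first-best rule is uninformative, then $L_n=0$.*
2. *If some first-best rule respects the mixture partition, then $L_n=\log n+O(1)$. If the first-best rule is also unique, then*
$$L_n=\log(n\Lambda)+1+o(1).$$
3. *If some first-best rule respects the row partition, then $L_n=\Theta(\sqrt{n\log n})$.*
4. *Otherwise $V>V_{\mathcal E}$ and $L_n=n(V-V_{\mathcal E})+o(n)$.*

The upper bounds in cases 2 and 3 use one round of cross-examination. After receiving the advice, the principal occasionally draws $O(\log n)$ tasks and asks the agent to find their exact states. She scores his answers against her signals.

To see where the constant in case 2 comes from, suppose the agent skips the work with probability $q$. Holding that probability down requires a rent of $\log(1/q)$. Skipping costs the principal $n\Lambda$. The minimum of $\log(1/q)+qn\Lambda$ is $\log(n\Lambda)+1$.

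In case 3 the agent can pass off a mixture of states as a single state. His rent must then grow with the number of tasks that allow this. That number fluctuates on the scale $\sqrt n$. He can learn it cheaply and give up when it is unfavorable. To keep him working often enough, the principal must cover $\sqrt{\log n}$ standard deviations.

**Corollary 2 (Convex Independence).** *If no row of $\mathcal E$ is a mixture of the other rows and the first-best rule is unique, then $\Pi_n(\mathcal E)-\Pi_n(\mathrm{Id})\to0$, where $\mathrm{Id}$ reveals the state.*

Indeed, both mixture partitions consist of singletons. Three realizations suffice for any number of states, since the rows can lie on a small circle. Two realizations do not. A binary signal with at least three distinct rows has a single mixture cell, so case 2 never occurs. The example in Section 1.2 belongs to case 3.

### 4.2 The Size of the Rent

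Let $\|\phi\|^2=\sum_w\mu(w)\phi(w)^2$, and define the cone
$$\mathcal C=\{\psi\in\mathbb R^\Omega:K\psi\ge\psi\text{ for every disguise }K\}.$$
Let $\overline\sigma$ be the infimum of $\|\phi\|$ over $P^*\in F$ and vectors $\phi$ such that $\mu\cdot\phi=0$ and $\nabla_b+\phi\in\mathcal C$ for all $b\in A^*$.

For a disguise $K$, put
$$J_K(P)=\sum_{w,z}\mu(w)K(w,z)D(P_w\|P_z),\qquad \zeta_K=\frac{\mu K-\mu}{\mu},$$
where the division is coordinatewise. Let
$$\underline\sigma=\sup_{K:\,\zeta_K\ne0}\ \min_{P\in F}\frac{J_K(P)}{\|\zeta_K\|}.$$

**Proposition 1 (Constants).** *In case 3 of Theorem 2,*
$$0<\underline\sigma\le\liminf_n\frac{L_n}{\sqrt{n\log n}}\le\limsup_n\frac{L_n}{\sqrt{n\log n}}\le\overline\sigma<\infty .$$
*If the first-best rule is unique and $\nabla_b-\nabla_{b'}\in\operatorname{Col}\mathcal E$ for all $b,b'\in A^*$, then $\underline\sigma=\overline\sigma$.*

The last hypothesis is Xia's implementability condition. Thus even advice that is implementable task by task can carry an agency cost of order $\sqrt{n\log n}$.

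### 4.3 Comparison by Agency Costs

**Proposition 2 (Comparison at Scale).** *Let $\mathcal E$ and $\mathcal E'$ be finite experiments on $\Omega$.*

1. *$V_{\mathcal E}\ge V_{\mathcal E'}$ for all priors and decision problems if and only if the row partition of $\mathcal E$ refines that of $\mathcal E'$.*
2. *$L_n(\mathcal E)=O(L_n(\mathcal E'))$ for all priors and decision problems if and only if both partitions of $\mathcal E$ refine the corresponding partitions of $\mathcal E'$.*

Column space dominance implies both comparisons, because $\mathcal E'=\mathcal EG$ makes every disguise of $\mathcal E$ a disguise of $\mathcal E'$. The converse fails. With four states, an arbitrarily noisy signal with three realizations and convexly independent rows is equivalent at scale to the state itself.

## 5 Conclusion

With many tasks, the rate of the agency cost depends on which signal distributions coincide and which are mixtures of others. Precision affects the constants and the number of tasks needed to approach the limit, which may be very large for a weak signal.

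Two questions remain open. I do not determine the exact constant in case 3 in general. I also do not know whether one-shot contracts always attain the rates of Theorem 2. They do under full row rank (Remark 1), and they always attain the limit in Theorem 1.

## Appendix A. Omitted Proofs

Throughout, $C$ denotes a positive constant that depends only on the primitives and on fixed tolerances. It may change from line to line. Asymptotic claims are for large $n$.

I use the inequalities of Hoeffding (1963), including sampling without replacement, and Bernstein's inequality. I also use the log-sum inequality and the method of types (Cover and Thomas 2006). Two further facts are needed.

* For a distribution $J$, a finite measure $G$ with $J\ll G$, and a function $u$, Jensen's inequality gives
$$\mathbb E_Ju\le\sum J\log(J/G)+\log\sum Ge^u. \tag{2}$$
* If $Q^*$ attains a finite minimum of $D(\cdot\|G)$ over a convex set, then $D(Q\|G)\ge D(Q\|Q^*)+D(Q^*\|G)$ throughout that set (Csiszár 1975).

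### A.1 Best Responses

Fix $P^*\in F$, a mechanism, and a best response $(Q_\omega)$ with average $\bar Q$. Let $t_\omega(Q)$ be the expected payment at $\omega$ when the transcript has law $Q$. Define
$$S=\sum_i\nabla_{a_i}(\omega_i),\qquad \rho(\omega)=t_\omega(Q_\omega)-D(Q_\omega\|\bar Q).$$
By (1), the *loss*, meaning $nV$ minus profit, equals
$$\mathbb ET-\mathbb ES=R+\ell,\qquad R=\mathbb E\rho,\qquad \ell=I(\omega;\tau)-\mathbb ES .$$
Here $R$ is the agent's rent and $\ell$ is lost surplus.

Let $\bar P_w(b)=\frac1n\sum_i\Pr(a_i=b\mid\omega_i=w)$ be the average rule, with frequencies $\bar p$. Independence of the states and convexity of $I$ give $I(\omega;\tau)\ge\sum_iI(\omega_i;a_i)\ge nI(\bar P)$. Hence
$$\ell\ge n\big(V-U(\bar P)\big)\ge0. \tag{3}$$

The next lemma uses the familiar device of comparing the agent's behavior with a state-independent default (Steiner, Stewart and Matějka 2017). Part (b) parallels the competitive optimality inequality of Bell and Cover (1980).

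**Lemma 1.**

*(a) For every $\omega$ and every $Q\in\mathcal Q$ with $Q\ll\bar Q$,*
$$\rho(\omega)\ge t_\omega(Q)-D(Q\|\bar Q)+D(Q\|Q_\omega).$$
*In particular, $\rho(\omega)\ge D(\bar Q\|Q_\omega)\ge0$.*

*(b) Let $(Q'_\omega)$ be a strategy and $Q'$ a distribution with $Q'_\omega\ll Q'$ for all $\omega$. Put $\rho'(\omega)=t_\omega(Q'_\omega)-D(Q'_\omega\|Q')$. Then $\mathbb Ee^{\rho'-\rho}\le1$.*

*(c) Suppose the agent moves first and his first message determines $a$. If $t_\omega(Q)\le u$ for all $Q\in\mathcal Q$ that choose $a$ for sure, then $Q_\omega(a)\le\bar Q(a)e^{u-\rho(\omega)}$.*

*Proof.* The cost of any strategy $(Q'_\omega)$ is the minimum of $\mathbb ED(Q'_\omega\|G)$ over distributions $G$.

(a) It follows that $Q_\omega$ maximizes $t_\omega(Q)-D(Q\|\bar Q)$ over $\mathcal Q$, since otherwise changing the strategy at $\omega$ would be profitable. Up to a constant, this objective is $-D(Q\|G)$ with $G(\tau)\propto\bar Q(\tau)e^{\mathbb E[T\mid\tau,\omega]}$. Csiszár's inequality gives the first claim. For the second, take $Q=\bar Q$ and use $T\ge0$.

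(b) For $\varepsilon\in(0,1)$, consider the strategy that follows $Q'_\omega$ with probability
$$\frac{\varepsilon e^{\rho'(\omega)}}{(1-\varepsilon)e^{\rho(\omega)}+\varepsilon e^{\rho'(\omega)}}$$
and follows $Q_\omega$ otherwise. Bound its cost using $G=(1-\varepsilon)\bar Q+\varepsilon Q'$. By the log-sum inequality, its payoff is at least $\mathbb E\log((1-\varepsilon)e^\rho+\varepsilon e^{\rho'})$. This cannot exceed $\mathbb E\rho$. Differentiate at $\varepsilon=0$.

(c) Assume $Q_\omega(a)>0$. For $Q\ll Q_\omega$, the right side of (a) equals $t_\omega(Q)-\sum_\tau Q\log(Q_\omega/\bar Q)$. This is linear in $Q$ and equals $\rho(\omega)$ at $Q_\omega$. Each conditional law $Q_\omega(\cdot\mid a)$ belongs to $\mathcal Q$, so (a) is an equality at each of them. The log-sum inequality then gives $\rho(\omega)\le u-\log(Q_\omega(a)/\bar Q(a))$. ∎

Let $\hat\pi$ be the empirical distribution of the pairs $(\omega_i,a_i)$. Let $\mu F$ be the set of joint distributions generated by first-best rules. Define the measure
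$$G(\omega,a)=\mu^n(\omega)\bar Q(a)e^{S}.$$
By (1), its total mass is at most one. The true law $J$ of $(\omega,a)$ satisfies
$$\sum J\log(J/G)=I(\omega;a)-\mathbb ES\le\ell. \tag{4}$$

**Lemma 2.** *For each $\varepsilon>0$, $\Pr(\operatorname{dist}(\hat\pi,\mu F)\ge\varepsilon)\le C(1+\ell)/n$.*

*Proof.* The function
$$\Psi(\pi)=\sum_{w,b}\pi(w,b)\log\frac{\pi(w\mid b)}{\mu(w)e^{\nabla_b(w)}}$$
is continuous. It equals $V-U(P)$ when $\pi$ is generated by $\mu$ and $P$. By compactness, there is $\delta>0$ such that $\Psi(\pi)\ge\delta$ whenever $\operatorname{dist}(\pi,\mu F)\ge\varepsilon$ and the state marginal of $\pi$ is within $\delta$ of $\mu$. Let $H$ be the event that $\hat\pi$ has these two properties.

For fixed $a$, the profiles $\omega$ with $\hat\pi=\pi$ have $G$-mass at most $\bar Q(a)e^{-n\Psi(\pi)}$. Thus $G(H)\le(n+1)^{N|A|}e^{-\delta n}$. Applying (2) with $u=\frac{\delta n}{2}\mathbf 1_H$ gives $\frac{\delta n}2\Pr(H)\le\ell+C$. The state marginal of $\hat\pi$ is farther than $\delta$ from $\mu$ with exponentially small probability. ∎

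### A.2 Options on a Score

Assume in this subsection that no first-best rule is uninformative. Then $\nabla_b$ is nonconstant for each $b\in A^*$. Otherwise (1) would give $\nabla_b=0$ and $\mu\cdot v_b=V$. By strict Jensen, the equation
$$e^{-4\eta}=\max_{b\in A^*}\sum_w\mu(w)e^{\nabla_b(w)/2}$$
defines some $\eta>0$.

Take numbers $s,h\ge0$ and a vector $\phi$ with $\mu\cdot\phi=0$, all possibly depending on $n$. Put
$$\Phi=\sum_i\phi(\omega_i),\qquad W=S+\Phi+s.$$
Consider a mechanism in which the agent moves first and his first message determines $a\in(A^*)^n$. Suppose two conditions hold for all $\omega$ and $a$.

**(O1)** Every $Q\in\mathcal Q$ that chooses $a$ satisfies
$$t_\omega(Q)\le\bar u:=W_++\tfrac1n+\eta n\mathbf 1\{|W|\le\eta n\}.$$

**(O2)** There are laws $Q^a_\omega,Q^a\in\mathcal Q$ that choose $a$, the second independent of $\omega$, with $t_\omega(Q^a_\omega)-D(Q^a_\omega\|Q^a)\ge W-h$.

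**Lemma 3.** *Let $B=\{\omega:h+\log(n\Lambda)\le\Phi+s\le\eta n\}$. Under (O1) and (O2), the loss at every best response is at most*
$$\mathbb E(\Phi+s)_++Cn\Pr(B^c)+\Lambda(\bar p)/\Lambda+o(1).$$
*The constant $C$ and the $o(1)$ term do not depend on $\phi$, $s$, $h$ or the mechanism.*

*Proof.* Apply Lemma 1(b) with
$$Q'_\omega=\sum_a\prod_iP^*_{\omega_i}(a_i)\,Q^a_\omega,\qquad Q'=\sum_a\prod_ip^*(a_i)\,Q^a .$$
The log ratio of the two weights is $S$. By (O2) and the chain rule, $\rho'\ge\Phi+s-h$. Therefore
$$\mathbb E[e^{-\rho}\mathbf 1_B]\le\frac1{n\Lambda}. \tag{5}$$

The loss is at most $\mathbb E[\bar u-S]$, and
$$\bar u-S\le(\Phi+s)_++\tfrac1n+S_-\mathbf 1\{W<0\}+\eta n\mathbf 1\{|W|\le\eta n\}.$$
The last two terms are at most $Cn$ and vanish if $W>\eta n$. Outside $B$ they contribute at most $Cn\Pr(B^c)$. Two events remain.

*First, suppose $\omega\in B$ and $|W|\le\eta n$.* Then $S\ge-2\eta n$ and $\bar u\le2\eta n+1$. For fixed $a$, Markov's inequality applied to $e^{S/2}$ gives $\mu^n(S\ge-2\eta n)\le e^{-3\eta n}$. By Lemma 1(c) and $\rho\ge0$, the event has probability at most $e^{1-\eta n}$. Its contribution is $o(1)$.

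*Second, suppose $\omega\in B$ and $W<-\eta n$.* Then $\bar u=1/n$. By Lemma 1(c), the contribution is at most
$$e^{1/n}\sum_a\bar Q(a)\sum_{\omega\in B}\mu^n(\omega)e^{-\rho(\omega)}S_- .$$
Let $\hat p_a$ be the empirical distribution of $a$. For fixed $a$, the mean of $S$ under $\mu^n$ is $-n\Lambda(\hat p_a)$. By Hoeffding's inequality, $S_-\le n\Lambda(\hat p_a)+n^{2/3}$ outside a set of measure at most $e^{-n^{1/3}/C}$. Use $e^{-\rho}\le1$ on that set and (5) elsewhere. Since $\Lambda(\cdot)$ is affine, the contribution is at most $\Lambda(\bar p)/\Lambda+o(1)$. ∎

In each application, the expected payment is $\mathbb E(Z+s)_+$ for a score $Z$. To verify (O1), it suffices to show that for every $\omega$ and every pure plan choosing $a$,
$$Z\le S+\Phi+\xi,\qquad \mathbb E\xi=0,\qquad \mathbb E(|\xi|-\eta n)_+\le1/n \tag{6}$$
for some random variable $\xi$. Indeed, $\mathbb E(W+\xi)_+\le W_++\mathbb E(|\xi|-|W|)_+\le\bar u$.

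### A.3 Omitted Proofs in Section 3

*Proof of Theorem 1.* Suppose $\omega$ and $\omega'$ have the same row in every task. Then $t_\omega=t_{\omega'}$, and Lemma 1(a) gives $\rho(\omega)\ge\rho(\omega')+D(Q_{\omega'}\|Q_\omega)$. The symmetric inequality also holds, so $Q_\omega=Q_{\omega'}$. Hence $\bar P$ respects the row partition. By (3) and $R\ge0$, profit is at most $nV_{\mathcal E}$.

Replace each $v_b$ by its conditional mean on the row cells. By the preceding paragraph, this changes no best-response profit. By (1), the new first-best rules respect the row partition, so the new first-best value is $V_{\mathcal E}$.

If one of these rules is uninformative, a fixed decision with no payment earns $nV_{\mathcal E}$. This covers $d=0$. Otherwise Section A.2 applies, and each $\nabla_b$ is a function of the row.

*Step 1: A basis.* Choose $g:Y\to[0,1]$ such that $f=\mathcal Eg$ takes $d+1$ distinct values. A generic $g$ does so. Put $m=\lceil n^{1/(2d)}\rceil$ and, for $j=1,\dots,d$,
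$$\beta_j=-\log(1+jf/m)=\sum_{k=1}^d\frac{(-1)^kj^k}{km^k}f^k+O(m^{-d-1}).$$
The matrix $(j^k)_{j,k\le d}$ is invertible. So for each $k\le d$, some combination of the $\beta_j$ with coefficients $O(m^k)$ equals $f^k+O(1/m)$.

The functions $1,f,\dots,f^d$ form a basis for the functions of the row. For large $m$ their approximations do too, and the change of basis is bounded. Thus
$$\nabla_b=c_{b0}+\sum_{j=1}^dc_{bj}\beta_j,\qquad c_{bj}=O(m^d).$$
Let $\gamma=\max_{b,\,j\ge1}|c_{bj}|$ and $\phi=\gamma\sum_j(\beta_j-\mu\cdot\beta_j)$. Then $\mu\cdot\phi=0$, $\|\phi\|_\infty=O(m^{d-1})$, and
$$\nabla_b+\phi=\gamma_{b0}+\sum_{j=1}^d\gamma_{bj}\beta_j,\qquad 0\le\gamma_{bj}\le Cm^d\quad(j\ge1).$$

*Step 2: The contract.* Split the tasks into $\lceil n/m\rceil$ blocks of size at most $m$. The agent recommends $a\in(A^*)^n$. This divides each block into groups $M$, each with a common action $b(M)$. For each group he also reports a census, meaning nonnegative integers $(k_w)_{w\in\Omega}$ that sum to $|M|$. Define
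$$X_{Mj}=\prod_{i\in M}\Big(1+\frac{jg(y_i)}m\Big),\qquad \hat x_{Mj}=\prod_w\Big(1+\frac{jf(w)}m\Big)^{k_w}.$$
Both lie in $[1,e^d]$. The contract pays $(Z+s)_+$, where
$$Z=\sum_i\gamma_{a_i0}+\sum_M\sum_{j=1}^d\gamma_{b(M)j}\Big(1-\log\hat x_{Mj}-\frac{X_{Mj}}{\hat x_{Mj}}\Big).$$

*Step 3: Verification.* Fix $\omega$ and a report. The mean $x$ of $X_{Mj}$ satisfies $-\log x=\sum_{i\in M}\beta_j(\omega_i)$. Also $1-\log\hat x-x/\hat x\le-\log x$, with equality at $\hat x=x$. Hence $\mathbb EZ\le S+\Phi$, with equality for a truthful census.

The variable $\xi=Z-\mathbb EZ$ is a sum of $\lceil n/m\rceil$ independent centered terms, each bounded by $Cm^d$. Thus $|\xi|\le Cn^2$ and
$$\Pr(|\xi|>\eta n)\le2e^{-n/(Cm^{2d-1})}\le2e^{-n^{1/(2d)}/C}.$$
This proves (6).

For (O2), let $Q^a_\omega$ report every census truthfully and let $Q^a$ report them uniformly at random. Counting the possible reports shows that $h=N|A|\lceil n/m\rceil\log(m+1)$ works. Take
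$$s=h+\log(n\Lambda)+2\|\phi\|_\infty\sqrt{n\log n}=O\big(n^{1-1/(2d)}\log n\big).$$
Hoeffding's inequality gives $\Pr(B^c)\le2n^{-2}$. Moreover $\mathbb E(\Phi+s)_+\le s+\|\phi\|_\infty\sqrt n$. Lemma 3 completes the proof. ∎

*Proof of Corollary 1.* Let $x_b$ be the posteriors of $P$. Keep only the actions that $P$ uses, and set $v_b=\log(x_b/\mu)$. A rule with frequencies $p'$ and posteriors $x'_b$ has surplus $-\sum_bp'(b)D(x'_b\|x_b)$. By linear independence, $P$ is the unique first best, with $V=0$ and $\nabla_b=v_b$.

Theorem 1 gives a loss of $o(n)$. By (3), $\bar P\to P$. Hence $\mathbb ET/n=\mathbb ES/n+o(1)\to I(P)$. ∎

### A.4 Omitted Proofs in Section 4

I first construct the mechanism and then prove two lower bounds.

**Cross-examination.** Let $\psi\in\mathcal C$ and $z\in\Omega$. Linear programming duality gives
$$\max\{e_z\cdot g:\mathcal Eg\le\psi\}=\min\{k\cdot\psi:k\ge0,\ k\mathcal E=e_z\}=\psi(z).$$
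For the last equality, note that any feasible $k$ sums to one, so it can replace row $z$ of the identity in a disguise.

Suppose $\mu\cdot\phi=0$ and $\nabla_b+\phi\in\mathcal C$ for every $b\in A^*$. We can then choose $g_{bz}\in\mathbb R^Y$ with
$$\mathcal Eg_{bz}\le\nabla_b+\phi,\quad\text{with equality at state }z.$$

The mechanism has parameters $(r,\varepsilon,s)$. The agent first recommends $a\in(A^*)^n$. With probability $1-\varepsilon$, the exchange ends and he receives nothing. Otherwise the principal samples $r$ tasks without replacement, and he names a state $z_i$ for each. She then pays $(Z+s)_+/\varepsilon$, where
$$Z=\frac nr\sum_{i\text{ sampled}}g_{a_iz_i}(y_i).$$

Fix $\omega$ and a pure plan, and condition on an examination. Then $Z\le S+\Phi+\xi_1+\xi_2$, where
$$\xi_1=Z-\mathbb E[Z\mid\text{sample}],\qquad \xi_2=\frac nr\sum_{i\text{ sampled}}(\nabla_{a_i}+\phi)(\omega_i)-S-\Phi .$$
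Both terms are centered and bounded by $Cn$. Hoeffding's inequalities give $\Pr(|\xi_1+\xi_2|>\eta n)\le4e^{-r/C}$. So (6) holds with $r=\lceil C'\log n\rceil$, for a large constant $C'$.

Truthful answers give $\mathbb EZ=S+\Phi$. Comparing them with uniformly random answers proves (O2) with $h=\varepsilon r\log N$. I take $\varepsilon=r^{-2}$, so that $h\to0$.

Two observations supply $\phi$.

* If $P^*$ respects the mixture partition, then $K\nabla_b=\nabla_b$ for every $b\in A^*$ and every disguise $K$. So $\phi=0$ works.
* If $P^*$ respects the row partition, let $\psi_0(w)=|e_w|^2$, using the Euclidean norm. Every disguise satisfies
$$(K\psi_0-\psi_0)(w)=\sum_zK(w,z)|e_z-e_w|^2. \tag{7}$$
For some $\kappa$, we have $|\nabla_b(z)-\nabla_b(w)|\le\kappa|e_z-e_w|^2$ for all $w,z$ and $b\in A^*$. So $\phi=\kappa(\psi_0-\mu\cdot\psi_0)$ works.

**Lemma 4.** *If no first-best rule is uninformative, then $L_n\ge\log(n\Lambda)+1-o(1)$.*

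*Proof.* It suffices to consider mechanisms and best responses with loss at most $2\log n$. Fix $\delta\in(0,\frac12)$, and put
$$H=\{S\le-(1-\delta)n\Lambda\},\qquad x=(1-2\delta)n\Lambda.$$
Let $q$ be the true probability of $H$, and let $q_0$ be its probability under $\mu^n\times\bar Q$.

By Lemma 2, $\Lambda(\hat p_a)\ge(1-\delta/2)\Lambda$ with $\bar Q$-probability $1-O(\log n/n)$. Hoeffding's inequality then gives $q_0=1-O(\log n/n)$.

Since $G(H)\le e^{-(1-\delta)n\Lambda}$, applying (2) and (4) with $u=x\mathbf 1_H$ gives $\ell\ge qx-o(1)$. By Lemma 1(a) and data processing,
$$R\ge\mathbb ED(\bar Q\|Q_\omega)\ge q_0\log(q_0/q)+(1-q_0)\log(1-q_0).$$
The minimum over $q>0$ of $q_0\log(q_0/q)+qx$ is $q_0(\log x+1)$. Hence $R+\ell\ge\log x+1-o(1)$. Let $\delta\to0$. ∎

**Lemma 5.** *For every disguise $K$ with $\zeta_K\ne0$,*
$$\liminf_n\frac{L_n}{\sqrt{n\log n}}\ge\min_{P\in F}\frac{J_K(P)}{\|\zeta_K\|}.$$

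*Proof.* The minimum exists because $J_K$ is lower semicontinuous, and it is finite by (1). It therefore suffices to consider mechanisms and best responses with loss at most $\sqrt n\log n$.

*Step 1: A local inequality.* Write $(z,\omega_{-i})$ for the profile with state $z$ in task $i$. Since $K\mathcal E=\mathcal E$,
$$t_{(w,\omega_{-i})}=\sum_zK(w,z)\,t_{(z,\omega_{-i})}.$$
Apply Lemma 1(a) at $(z,\omega_{-i})$ with $Q=Q_{(w,\omega_{-i})}$, and average over $z$. This gives
$$\sum_zK(w,z)\rho(z,\omega_{-i})-\rho(w,\omega_{-i})\ge\sum_zK(w,z)D\big(Q_{(w,\omega_{-i})}\,\big\|\,Q_{(z,\omega_{-i})}\big). \tag{8}$$

*Step 2: Moving the prior.* For small $\theta\ge0$, let $\mu_\theta=\mu+\theta(\mu-\mu K)$. Keep the strategy fixed, but draw $\omega$ from $\mu_\theta^n$. Write $\Pr_\theta$ for the resulting law and $P^\theta$ for the average rule. Let $R(\theta)=\mathbb E_\theta\rho\ge0$. Differentiating,
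$$-R'(\theta)=\sum_i\sum_w\mu(w)\,\mathbb E_{\omega_{-i}\sim\mu_\theta^{n-1}}\Big[\sum_zK(w,z)\rho(z,\omega_{-i})-\rho(w,\omega_{-i})\Big].$$
By (8), data processing and joint convexity of $D$,
$$-R'(\theta)\ge nJ_K(P^\theta). \tag{9}$$

*Step 3: The advice stays near the first best.* Fix $\alpha\in(0,1)$ and $\nu\in(\alpha^2/2,1/2)$. Let
$$\theta_n=\frac{\alpha}{\|\zeta_K\|}\sqrt{\frac{\log n}n}.$$
For $\theta\le\theta_n$, consider $\log(\mu_\theta^n/\mu^n)$ under $\Pr_\theta$. Its mean is $nD(\mu_\theta\|\mu)\le(\alpha^2/2+o(1))\log n$, and its variance is $O(\log n)$. By Chebyshev's inequality, every event $H$ satisfies
$$\Pr\nolimits_\theta(H)\le n^\nu\Pr\nolimits_0(H)+O(1/\log n).$$
Take $H=\{\operatorname{dist}(\hat\pi,\mu F)\ge\delta\}$ for any fixed $\delta>0$. Lemma 2 gives $\Pr_0(H)=O(\log n/\sqrt n)$. So $\Pr_\theta(H)\to0$, uniformly in $\theta\le\theta_n$.

The set $\mu F$ is convex, and $\mathbb E_\theta\hat\pi(w,b)=\mu_\theta(w)P_w^\theta(b)$. Hence $\operatorname{dist}(P^\theta,F)\to0$ uniformly. Lower semicontinuity gives $J_K(P^\theta)\ge\min_FJ_K-o(1)$.

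*Step 4: Integration.* By (9),
$$R=R(0)\ge R(0)-R(\theta_n)\ge n\theta_n\big(\min\nolimits_FJ_K-o(1)\big).$$
The loss is at least $R$. Let $\alpha\to1$. ∎

*Proof of Proposition 1.* Averaging finitely many disguises gives a disguise $K$ whose support contains the support of every disguise. Then $J_K(P)=0$ exactly when $P$ respects the mixture partition. In case 3, therefore, $\min_FJ_K>0$.

In that case the two partitions differ, so (7) gives $(\mu K-\mu)\cdot\psi_0>0$. Thus $\zeta_K\ne0$ and $\underline\sigma>0$. Lemma 5 gives the lower bound.

The second observation after the mechanism shows that $\overline\sigma<\infty$. Take any pair $(P^*,\phi)$ admissible in the definition of $\overline\sigma$. Use cross-examination with
$$s=h+\log(n\Lambda)+\|\phi\|\sqrt{n\log n}.$$
Bernstein's inequality gives $\Pr(B^c)=O(n^{-1/2})$. Also $\mathbb E(\Phi+s)_+\le s+\|\phi\|\sqrt n$. By Lemma 3, the loss is at most $\|\phi\|\sqrt{n\log n}+O(\sqrt n)$.

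For the last claim, fix $b\in A^*$ and use the inner product associated with $\|\cdot\|$. Every disguise fixes $\operatorname{Col}\mathcal E$ pointwise, so $K\nabla_{b'}-\nabla_{b'}$ is the same for all $b'\in A^*$. By (1),
$$J_K(P^*)=(\mu-\mu K)\cdot\nabla_b=\langle\zeta_K,-\nabla_b\rangle.$$
The cone $\mathcal C$ contains the subspace $\operatorname{Col}\mathcal E$, which contains the constants. Hence $\overline\sigma=\operatorname{dist}(\nabla_b,\mathcal C)$.

Disguises can be changed one row at a time. So $\psi\in\mathcal C$ if and only if $\langle\zeta_K,\psi\rangle\ge0$ for every disguise $K$. The vectors $\zeta_K$ form a polytope containing zero, and thus generate the dual cone of $\mathcal C$. The dual formula for the distance to a closed convex cone gives
$$\overline\sigma=\sup_{\zeta_K\neq0}\frac{\langle\zeta_K,-\nabla_b\rangle}{\|\zeta_K\|}=\underline\sigma. \qquad ∎$$

*Proof of Theorem 2.* In case 1, a fixed decision with no payment earns $nV$, and no mechanism earns more. Case 3 follows from Proposition 1. Case 4 follows from Theorem 1, since the maximum defining $V_{\mathcal E}$ is attained.

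In case 2, Lemma 4 gives the lower bound. Use cross-examination with $\phi=0$ and $s=h+\log(n\Lambda)$. Then $B=\Omega^n$ for large $n$. Lemma 3 bounds the loss by
$$\log(n\Lambda)+\Lambda(\bar p)/\Lambda+o(1)=\log n+O(1).$$
If the first-best rule is unique, (3) implies $\bar P\to P^*$. Hence $\Lambda(\bar p)/\Lambda\to1$. ∎

**Remark 1.** Under full row rank no examination is needed. Choose $g_b$ with $\mathcal Eg_b=\nabla_b$, and pay $(\sum_ig_{a_i}(y_i)+\log(n\Lambda))_+$. Conditions (6) and (O2) hold with $\phi=0$ and $h=0$, so this contract attains the bounds in case 2.

*Proof of Proposition 2.* A rule that respects a partition also respects every finer one. Sufficiency in both parts now follows from the definition of $V_{\mathcal E}$ and Theorem 2.

For necessity, suppose a cell $H$ of one of the partitions of $\mathcal E'$ is not a union of cells of the corresponding partition of $\mathcal E$. Choose $\mu(H)=\frac12$ and two actions with payoffs $\mathbf 1_H$ and $\mathbf 1_{H^c}$.

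By (1), every first-best rule uses both actions. It is constant on $H$ and on $H^c$, with different values on the two sets. It thus respects the partition of $\mathcal E'$ but not that of $\mathcal E$. For row partitions, this gives $V_{\mathcal E}<V_{\mathcal E'}$. For either partition, Theorem 2 gives $L_n(\mathcal E)/L_n(\mathcal E')\to\infty$. ∎

## Appendix B. Other Information Costs

Suppose now that the agent learns task by task. Before each message he may run any finite adaptive sequence of finite experiments, each about one task. His belief is then always a product of beliefs $x_i\in\Delta\Omega$.

His cost is $\mathbb E\sum_ic(x_i)$, evaluated at his final beliefs. The function $c$ is continuous and convex, and is normalized so that $c\ge c(\mu)=0$. Let $V^c$ be the first-best surplus per task.

**Proposition 3 (General Costs).** *If the rows of $\mathcal E$ are distinct, there are mechanisms under which every strategy within $1$ of the agent's optimal payoff gives the principal at least $nV^c-O(n^{3/4})$.*

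*Proof.* The value $V^c$ is the concave envelope of $\max_bx\cdot v_b-c(x)$ at the interior point $\mu$. A supporting hyperplane gives a vector $\lambda$ with $\mu\cdot\lambda=V^c$ such that $\nabla_b=v_b-\lambda$ satisfies $x\cdot\nabla_b\le c(x)$ for all $x$ and $b$.

Define $S$ using these vectors. Use cross-examination with all actions allowed, $\phi$ constructed from (7), $r=n$, $\varepsilon=1/n$ and $s=n^{3/4}$.

Let $x_i$ be the agent's beliefs when he gives his advice. Put
$$\bar S=\sum_ix_i\cdot\nabla_{a_i},\qquad \bar c=\sum_ic(x_i),\qquad \Delta=\bar c-\bar S\in[0,Cn].$$
The states are independent given his information, so $\mathbb E|S-\bar S|=O(\sqrt n)$. Likewise $\mathbb E|\Phi|$ and $\mathbb E|\xi_1|$ are $O(\sqrt n)$, and $\xi_2=0$. Therefore
$$\mathbb ET\le\mathbb E(\bar S+s)_++O(\sqrt n).$$
By convexity his total cost is at least $\mathbb E\bar c$. Since $(\bar S+s)_+-\bar c\le s-\min\{\Delta,s\}$, his payoff is at most
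$$s-\mathbb E\min\{\Delta,s\}+O(\sqrt n).$$

He can secure $s-\max c$ by following the first best and answering truthfully if examined. Every strategy within $1$ of optimal therefore has $\Pr(\Delta\ge s)=O(\sqrt n/s)$. The inequality $\bar S+s<0$ implies $\Delta>s$. So the loss is
$$\mathbb ET-\mathbb E\bar S\le s+\mathbb E(\bar S+s)_-+O(\sqrt n)\le s+O(n^{3/2}/s)=O(n^{3/4}). \qquad ∎$$
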